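\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mV}{\mathcal{V}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{Positive scalar curvature and the Euler class:\\ a short proof on a closed manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Yu and Zhang showed that $\langle \widehat A(TM)\,e(F),[M]\rangle=0$ for every oriented flat vector bundle $F$ over a closed spin manifold $M$ of positive scalar curvature. We give a short proof. It applies the Lichnerowicz formula and the Atiyah--Singer index theorem to a single twisted Dirac operator with a potential on a closed sphere bundle over $M$.
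\end{abstract}

\section{Introduction}

By a theorem of Lichnerowicz \cite{Li}, the $\widehat A$-genus of a closed spin manifold is an obstruction to positive scalar curvature. Yu and Zhang \cite{YZ} found that the $\widehat A$-class remains an obstruction after it is multiplied by the Euler class $e(F)$ of a flat bundle $F$. This paper gives a simpler proof of their result.

\begin{thm}[{\cite[Theorem 1.1]{YZ}}]\label{main}
Let $M$ be a closed spin manifold with a metric of positive scalar curvature, and let $F$ be an oriented real flat vector bundle over $M$. Then
\[
\left\langle \widehat A(TM)\,e(F),[M]\right\rangle=0 .
\]
\end{thm}

When $\rk(F)=\dim M$, only the constant term of $\widehat A(TM)$ contributes, and one has the following consequence.

\begin{cor}[\cite{YZ}]
On a closed spin manifold $M$ of positive scalar curvature, every oriented flat vector bundle of rank $\dim M$ has Euler number zero.
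\end{cor}

The holonomy of $F$ may be unbounded, so the connections that preserve a metric on $F$ may all have large curvature. Following Connes \cite{Co} and Zhang \cite{Zh}, the proof in \cite{YZ} removes this curvature by passing to the noncompact bundle of all Euclidean metrics on $F$. It then poses an Atiyah--Patodi--Singer problem for a deformed sub-Dirac operator on a large disc bundle. The index is computed by analytic localization, and invertibility is obtained by gluing a boundary estimate to two interior estimates.

Theorem \ref{main} also follows from much more general results. One route combines Rosenberg's $C^*$-algebraic index \cite{Ro} with the strong Novikov conjecture for linear groups \cite{GHW}. Two others are due to Ma, Wang, Xie, Yu and Zhu. In \cite{M1} they use quantitative higher index theory and heat kernel estimates to show that $\widehat A(TM)\cap[M]$ has zero simplicial norm, which suffices because $e(F)$ is a bounded class \cite{Gr}. In \cite{M2} they prove the vanishing of all higher $\widehat A$-genera, using a nonlinear mean curvature equation and a relative family index theorem.

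We use none of these results, and no lemma from \cite{YZ} or \cite{Zh}. The proof rests on three observations.
\begin{enumerate}[(1)]
\item Since $F$ is flat, the bundle of metrics is locally a Riemannian product. Its curvature terms can therefore be read off directly.
\item The double of the disc bundle is a closed bundle of even-dimensional spheres. Its two halves contribute equally to the index, which is computed by $\chi(S^{2r})=2$. No localization is needed.
\item The geometry of the region where the halves are joined is irrelevant, because the potential can be made arbitrarily large there without spoiling positivity elsewhere. One pointwise inequality then replaces the boundary value problem and the gluing.
\end{enumerate}

Several ingredients come from earlier work. The bundle of metrics is due to Connes \cite{Co}. The radial potential on it is due to Zhang \cite{Zh}, who also passes to a closed manifold, by way of pseudodifferential operators. The twisting by the signature splitting of $F$ is that of \cite{YZ}. Taking several copies of the fibre to obtain a spin structure is a device that also appears in \cite{SY}. Lemma \ref{radial} is the classical fact that the matrix exponential increases distances (see \cite{Bh}), and contractions of this kind underlie the arguments of Gromov--Lawson \cite[\S13]{GL} and Kasparov \cite{Ka}. Potentials that become large within a bounded distance were used by Zeidler \cite{Ze} and Cecchini \cite{Ce}; see \cite{Ch} for a related boundary value problem on foliations. Proposition \ref{criterion} is a version of their idea for closed manifolds. What we add is the way these ingredients are combined in (1)--(3).

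Section \ref{s2} recalls the standard formulas that we need and proves a vanishing criterion. Section \ref{s3} constructs the sphere bundle, computes the index on it, and reduces Theorem \ref{main} to two pointwise bounds. These bounds are verified in Section \ref{s4}.

\section{Twisted indices and a vanishing criterion}\label{s2}

We first record two Chern character identities, and then give a condition under which a twisted Dirac operator has index zero. Cohomology has real coefficients throughout. A sign written $\pm$ in a cohomological formula depends only on ranks and conventions, and plays no role.

\subsection{Chern characters and the Euler class}

Let $W$ be an oriented Euclidean vector bundle of rank $2m$, with oriented orthonormal basis $f_1,\dots,f_{2m}$. The involution
\[
(\sqrt{-1})^{m}\,(f_1^*\wedge-i_{f_1})\cdots(f_{2m}^*\wedge-i_{f_{2m}})
\]
splits the complex exterior bundle as $\Lambda(W^*)=\Lambda_+(W^*)\oplus\Lambda_-(W^*)$. Every Euclidean connection on $W$ preserves this splitting. Write formally $e(W)=x_1\cdots x_m$, so that the Pontryagin classes are the elementary symmetric functions of the $x_j^2$. Then (see \cite[\S6]{AS})
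\[
\ch\Lambda_+(W^*)-\ch\Lambda_-(W^*)=\pm\prod_{j}\left(e^{x_j}-e^{-x_j}\right)
=\pm2^m\,e(W)\prod_j\frac{\sinh x_j}{x_j}.
\]
If $W$ admits a flat connection, Euclidean or not, its real Pontryagin classes vanish by Chern--Weil theory. In that case
\begin{equation}\label{chF}
\ch\Lambda_+(W^*)-\ch\Lambda_-(W^*)=\pm2^m\,e(W).
\end{equation}
For any spin bundle $W$ of rank $2m$, the spinor bundle $S(W)=S_+(W)\oplus S_-(W)$ satisfies (see \cite[Chapter III, \S11]{LM})
\begin{equation}\label{chS}
\ch S_+(W)-\ch S_-(W)=\pm\prod_j\left(e^{x_j/2}-e^{-x_j/2}\right)=\pm\, e(W)\,\widehat A(W)^{-1}.
\end{equation}

\subsection{Dirac operators with a potential}\label{s2.2}

Let $Z$ be a closed Riemannian spin manifold of even dimension, with scalar curvature $k^{TZ}$. Let $V\to Z$ be a Euclidean spin bundle of even rank with a Euclidean connection $\nabla^V$. Let $E=E_+\oplus E_-$ be a $\mathbb Z_2$-graded Hermitian bundle with a Hermitian connection preserving the grading. No relation between these data and the metric of $Z$ is assumed.

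Grade $S(TZ)\otimes S(V)\otimes E$ by the product of the three grading operators. Let
\[
D=\sum_i c(e_i)\nabla_{e_i}
\]
be the twisted Dirac operator on this bundle, where $\{e_i\}$ is an orthonormal basis of $TZ$. Write $D_+$ for its restriction to even sections. The Atiyah--Singer index theorem \cite{AS}, \cite[Chapter III, \S13]{LM} and \eqref{chS} give
\begin{equation}\label{index}
\ind(D_+)=\pm\left\langle \widehat A(TZ)\,\widehat A(V)^{-1}e(V)\left(\ch E_+-\ch E_-\right),[Z]\right\rangle .
\end{equation}
The Lichnerowicz formula \cite{Li}, \cite[Chapter II, \S8]{LM} reads
\begin{equation}\label{lich}
D^2=\nabla^*\nabla+K,\qquad
K=\frac{k^{TZ}}4+\frac12\sum_{i,j}c(e_i)c(e_j)\,R^{S(V)\otimes E}(e_i,e_j),
\end{equation}
where $R^{S(V)\otimes E}$ is the curvature of the twisting bundle.

Let $\tau$ be the grading operator of $S(TZ)$, and let $c_V$ be Clifford multiplication on $S(V)$. For $v\in V$, put $\widehat c(v)=\sqrt{-1}\,\tau\otimes c_V(v)\otimes 1$. This endomorphism is odd and self-adjoint, has square $|v|^2$, and anticommutes with every $c(e_i)$. Hence, for a section $v$ of $V$,
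\begin{equation}\label{square}
\left(D+\widehat c(v)\right)^2=\nabla^*\nabla+K+|v|^2+\sum_i c(e_i)\,\widehat c\left(\nabla^V_{e_i}v\right).
\end{equation}

The following criterion imposes no condition outside the set $\{|\xi|\leqslant1\}$.

\begin{prop}\label{criterion}
Let $\xi$ be a smooth section of $V$. Suppose that at each point where $|\xi|\leqslant 1$ one has, for some orthonormal basis $\{e_i\}$,
\begin{equation}\label{hyp}
K\geqslant 1,\qquad \sum_i\left|\nabla^V_{e_i}\xi\right|\leqslant\frac1{20}.
\end{equation}
Then $\ind(D_+)=0$.
\end{prop}

\begin{proof}
Choose a smooth function $\psi:\R\to[0,1]$ with $\psi=1$ on $(-\infty,\frac12]$, $\psi=0$ on $[1,\infty)$ and $|\psi'|\leqslant3$. For $\varepsilon\geqslant0$, set $w_\varepsilon=\psi(|\xi|^2)+\varepsilon$ and define the self-adjoint endomorphism
\[
Q_\varepsilon=w_\varepsilon^2K+|\xi|^2+\sum_i c(e_i)\,\widehat c\left(w_\varepsilon\nabla^V_{e_i}\xi-e_i(w_0)\,\xi\right).
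\]
For $\varepsilon>0$, formula \eqref{square} with $v=\xi/w_\varepsilon$ becomes
\begin{equation}\label{B}
\left(D+\frac{\widehat c(\xi)}{w_\varepsilon}\right)^2=\nabla^*\nabla+\frac{Q_\varepsilon}{w_\varepsilon^{2}}.
\end{equation}

We claim that $Q_0>0$ everywhere. Where $|\xi|>1$, we have $Q_0=|\xi|^2$. Where $|\xi|\leqslant1$, either $w_0=1$ or $|\xi|^2\geqslant\frac12$, so $w_0^2K+|\xi|^2\geqslant\frac12$. At such a point we also have $|e_i(w_0)|\leqslant6\,|\nabla^V_{e_i}\xi|$, and therefore
\[
Q_0\geqslant\frac12-7\sum_i\left|\nabla^V_{e_i}\xi\right|\geqslant\frac12-\frac7{20}>0 .
\]

Since $Z$ is compact, $Q_\varepsilon>0$ for some $\varepsilon>0$. By \eqref{B}, the odd self-adjoint operator $D+\widehat c(\xi)/w_\varepsilon$ then has zero kernel, so its restriction to even sections has index zero. This restriction differs from $D_+$ by a term of order zero, so $\ind(D_+)=0$.
\end{proof}

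\section{The Connes fibration and its double}\label{s3}

Here we build the data $Z,V,E,\xi$ of Section \ref{s2.2} from $M$ and $F$. We describe the bundle of metrics, estimate its radial vector field, and then close it up.

We may assume that $M$ is connected. Put $n=\dim M$ and $q=\rk(F)$. If $q$ is odd, then $e(F)=0$. If $q$ is even and $n$ is odd, the pairing in Theorem \ref{main} vanishes for degree reasons. The case $q=0$ is the Lichnerowicz theorem. So we assume that $n$ and $q$ are even and positive. We rescale the metric $g^{TM}$ so that its scalar curvature satisfies
\begin{equation}\label{scal}
k^{TM}\geqslant8,
\end{equation}
and we fix a Euclidean metric $g^F$ on $F$.

\subsection{The local product structure}\label{s3.1}

Let $P$ be the manifold of positive definite symmetric $q\times q$ matrices, with the Riemannian metric
\[
|u|_h^2=\Tr\left((h^{-1}u)^2\right),\qquad u\in T_hP .
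\]
The trivial bundle $P\times\R^q$ has the scalar product $v^{T}hv'$ at the point $h$, and the Euclidean connection $d+\frac12h^{-1}dh$. All these structures are invariant under a change of basis $(h,v)\mapsto(A^ThA,A^{-1}v)$, where $A\in GL(q,\R)$. Put $X=P\times P$, with the product metric $g^X$.

Let $\pi:\mM\to M$ be the bundle whose fibre over $x$ consists of the pairs $(h_1,h_2)$ of Euclidean metrics on $F_x$. This is the fibre product of two copies of the Connes fibration. The second copy serves only to make the vertical bundle spin and of even rank.

A parallel frame of $F$ over an open set $U$ identifies $\pi^{-1}(U)$ with $U\times X$. Two such charts differ by a locally constant change of basis. Hence the following objects, defined in these charts, are globally defined on $\mM$:
\begin{enumerate}[(a)]
\item for each $L>0$, the Riemannian product metric $g_L=g^{TM}\oplus L^2g^X$;
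\item a metric and a Euclidean connection $\nabla^{\mV}$ on the vertical tangent bundle $\mV$, pulled back from $g^X$ and its Levi-Civita connection;
\item a metric and a Euclidean connection on $\mF=\pi^*F$, pulled back from $P\times\R^q$ by the coordinate $h_1$.
\end{enumerate}
The objects in (b) and (c) do not depend on $L$, and norms in $\mV$ always refer to (b). Vectors tangent to the factor $U$ are called horizontal.

\subsection{The radial vector field}

Let $N_0\to M$ be the bundle of $g^F$-symmetric endomorphisms of $F$. Put $N=N_0\oplus N_0$, with $|s|^2=\Tr(s_1^2)+\Tr(s_2^2)$ for $s=(s_1,s_2)$. The map
\[
s\longmapsto\left(g^F(e^{s_1}\cdot,\cdot),\ g^F(e^{s_2}\cdot,\cdot)\right)
\]
is a diffeomorphism $N\to\mM$ over $M$, and we use it to identify the two spaces. Let $Y\in\Gamma(\mV)$ be the radial vector field of $N$, that is, the generator of the flow $s\mapsto e^ts$. In a chart $U\times X$, let $g=g(x)$ be the matrix of $g^F$. Then $h_j=ge^{s_j}$, and so
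\begin{equation}\label{Y}
Y=\left(h_1\log(g^{-1}h_1),\ h_2\log(g^{-1}h_2)\right),\qquad |Y|=|s| .
\end{equation}

\begin{lem}\label{radial}
There is a constant $C>0$ such that $|\nabla^{\mV}_eY|\leqslant C|e|$ for every horizontal vector $e$ at every point of $\mM$.
\end{lem}

\begin{proof}
In a chart, $\nabla^{\mV}_e$ is the derivative in $x$ with $h_1,h_2$ held fixed. We denote it by a dot, and estimate each component $h\log(g^{-1}h)$ of $Y$ separately.

After a constant change of frame, we may assume that $h$ is the identity and that $g=\diag(e^{\lambda_1},\dots,e^{\lambda_q})$ at the given point. The component is then $-y$, where $y=\log g(x)$. Differentiating $g=e^y$ gives $\dot g=\int_0^1e^{ty}\,\dot y\,e^{(1-t)y}\,dt$, that is,
\[
\dot g_{ij}=\dot y_{ij}\int_0^1e^{t\lambda_i+(1-t)\lambda_j}\,dt .
\]
By convexity, the integral is at least $e^{(\lambda_i+\lambda_j)/2}$. Hence
\[
|\dot y|_h^2=\sum_{i,j}\dot y_{ij}^2\leqslant\sum_{i,j}e^{-\lambda_i-\lambda_j}\,\dot g_{ij}^2=\Tr\left((g^{-1}\dot g)^2\right).
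\]
The right-hand side depends neither on the frame nor on $h$. It is a smooth quadratic form on $TM$, evaluated at $\pi_*e$. The lemma follows from the compactness of $M$.
\end{proof}

\subsection{The sphere bundle and its index}

For $R>0$, let
\[
Z=\left\{(s,t)\in N\oplus\R:\ |s|^2+t^2=9R^2\right\}.
\]
This is a closed manifold. Let $p:Z\to M$ be the projection, and let $V=\ker dp$.

The bundle $N_0$ is orientable, because it is associated with the $SO(q)$-frame bundle of $F$. Thus $w_1(N)=0$ and $w_2(N)=w_1(N_0)^2=0$, so $N$ is a spin bundle of even rank $q(q+1)$. Since
\begin{equation}\label{TZ}
V\oplus\R\simeq p^*N\oplus\R,\qquad TZ\simeq p^*TM\oplus V,
\end{equation}
both $V$ and $TZ$ are spin and of even rank. We fix spin structures on them.

Define $\varphi:Z\to N=\mM$ by $\varphi(s,t)=s$. On the open set $\{t\neq0\}$ it is a local diffeomorphism, and it identifies $V$ with $\varphi^*\mV$. This open set contains the two closed caps
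\[
Z'=\{(s,t)\in Z:\ |s|\leqslant2R\}.
\]
Using a partition of unity, choose a Riemannian metric on $Z$, and a metric and a Euclidean connection on $V$, which agree on $Z'$ with the pullbacks of (a) and (b). Outside $Z'$ these choices are arbitrary. Put $E=\varphi^*\Lambda(\mF^*)$, graded by $\Lambda_\pm(\mF^*)$, with the metric and connection induced by (c). Let $D$ be the resulting operator of Section \ref{s2.2}.

\begin{prop}\label{indexZ}
For all $R,L>0$,
\[
\ind(D_+)=\pm\,2^{\frac q2+1}\left\langle\widehat A(TM)\,e(F),[M]\right\rangle .
\]
\end{prop}

\begin{proof}
The oriented bundle $\varphi^*\mF=p^*F$ admits a flat connection, so \eqref{chF} gives $\ch E_+-\ch E_-=\pm2^{q/2}p^*e(F)$. By \eqref{TZ}, we have $\widehat A(TZ)\widehat A(V)^{-1}=p^*\widehat A(TM)$. Thus \eqref{index} becomes
\[
\ind(D_+)=\pm\,2^{\frac q2}\left\langle p^*\left(\widehat A(TM)\,e(F)\right)e(V),[Z]\right\rangle .
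\]
The fibres of $p$ are spheres of even dimension, so the integral of $e(V)$ over each of them is $2$. Integration along the fibres completes the proof.
\end{proof}

It remains to choose $\xi$. The vector field $\eta(s,t)=(ts,-|s|^2)$ is tangent to the fibres of $Z$, and vanishes exactly where $s=0$. Define
\[
\xi=\frac{|s|}R\,\frac{\eta}{|\eta|}\quad\text{for }s\neq0,\qquad \xi=0\quad\text{for }s=0,
\]
where $|\eta|$ is taken in the chosen metric on $V$. On $Z'$ we have $d\varphi(\eta)=tY$, so $|\eta|=|t|\,|s|$ by \eqref{Y}. Hence $\xi$ is a smooth section of $V$, and
\begin{equation}\label{xi}
\xi=\sgn(t)\,\frac YR\quad\text{on }Z',\qquad |\xi|=\frac{|s|}R\quad\text{on }Z .
\end{equation}

By Propositions \ref{criterion} and \ref{indexZ}, Theorem \ref{main} is a consequence of the next statement.

\begin{prop}\label{estimate}
One can choose $R$ and $L$ so that \eqref{hyp} holds at every point of $Z$ where $|\xi|\leqslant1$.
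\end{prop}

\section{Proof of Proposition \ref{estimate}}\label{s4}

Take $R=40\,nC$, where $C$ is the constant of Lemma \ref{radial}. By \eqref{xi}, the set $\{|\xi|\leqslant1\}$ lies in the interior of $Z'$. We may therefore compute with the objects (a)--(c) on the compact set $\{|s|\leqslant R\}\subset\mM$. All $O(\cdot)$ terms below are uniform on this set as $L\to\infty$.

Choose a $g_L$-orthonormal basis consisting of horizontal vectors $e_1,\dots,e_n$ and vertical vectors $e_{n+j}=u_j/L$, where $\{u_j\}$ is an orthonormal basis of $\mV$. By \eqref{xi} and Lemma \ref{radial},
\begin{equation}\label{e1}
\sum_i\left|\nabla^V_{e_i}\xi\right|
\leqslant\frac{nC}R+\frac1{RL}\sum_j\left|\nabla^{\mV}_{u_j}Y\right|
=\frac1{40}+O\left(L^{-1}\right).
\end{equation}

Since $g_L$ is locally a product, its scalar curvature is $k^{TM}+O(L^{-2})$. The connections on $\mV$ and $\mF$ are independent of $L$ and are locally pulled back from $X$. Hence $R^{S(V)\otimes E}(e_i,e_j)$ vanishes if $e_i$ or $e_j$ is horizontal, and is $O(L^{-2})$ if both are vertical. From \eqref{lich} and \eqref{scal} we obtain
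\begin{equation}\label{e2}
K=\frac{k^{TM}}4+O\left(L^{-2}\right)\geqslant2+O\left(L^{-2}\right).
\end{equation}

For large $L$, \eqref{e1} and \eqref{e2} give \eqref{hyp}. This proves Proposition \ref{estimate}, and with it Theorem \ref{main}. \qed

\end{document}
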